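\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\M}{\overline M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\sK}{\mathsf K}
\newcommand{\sI}{\mathsf I}
\newcommand{\sF}{\mathsf F}
\newcommand{\sA}{\mathsf A}
\newcommand{\sv}{\mathsf v}
\newcommand{\sfc}{\mathsf c}
\newcommand{\bz}{\mathbf 0}
\newcommand{\bi}{\boldsymbol\infty}
\newcommand{\wl}{\omega_{\log}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\langle\!\langle}
\newcommand{\RR}{\rangle\!\rangle}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Eu}{Eu}

\newtheorem{Theorem}{Theorem}
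\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{The equivariant Gromov--Witten theory of\\ pluricanonical $\PP^1$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}

\subsubsection{}

Okounkov and Pandharipande \cite{OP} wrote the exponential of the equivariant Gromov--Witten potential of $\PP^1$ as a vacuum expectation in the infinite wedge space, and deduced that it solves the 2--Toda hierarchy. A map from a curve to $\PP^1$ is a meromorphic function, or a section of the trivial $\PP^1$-bundle. We replace functions by meromorphic $k$-differentials. More precisely, we study sections of $\PP(\cO\oplus L)$, where
\begin{equation}\label{L}
L=\wl^k\Big(\sum a_iD_i\Big)
\end{equation}
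is a line bundle on the universal stable curve and the $D_i$ are the marked points. For $g\ge3$, every line bundle on the universal smooth pointed curve has this form, up to a pull-back from the base \cite{AC}.

We prove that the 2--Toda hierarchy holds for all the bundles \eqref{L} and for all their roots, in every genus and with all equivariant descendents. For $L=\wl^k$, we also extend the operator formula. The main theorems of \cite{OP} are the case $L=\cO$.

\subsubsection{}

The solution of the hierarchy changes considerably with $k$. In the non-equivariant stationary sector, the case $k=0$ is Hurwitz theory with completed cycles \cite{OP1}. We show that the case $k=1$ is the Gaussian Hermitian matrix model. These two classical solutions of the Toda hierarchy are therefore consecutive members of one geometric family. For $k=2$, the virtual numbers of sections are the coefficients of the left tail of the Tracy--Widom distribution.

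\subsubsection{}

Earlier extensions of \cite{OP} change the target or twist the integrand. The 2--Toda hierarchy was established for toric orbifold lines in \cite{MT,Jo} and proposed for the resolved conifold in \cite{Br}. A spin analogue is proved in \cite{GKLS}, and hierarchies for the elliptic curve and elliptic orbifold lines are found in \cite{Bu,Mi}. In all these theories the target is constant along the source curve.

Targets twisted by $\wl$ occur in the logarithmic gauged linear sigma model \cite{CJR}, which uses different moduli spaces. KP integrability is known for Hurwitz-type cohomological field theories \cite{Kr} and for topological recursion on rational curves \cite{ABDKS}. We know of no earlier calculation in all genera of the invariants considered here.

\subsubsection{}

The new ingredient is Theorem \ref{trans} below: twisting by $\wl^k$ amounts to an explicit finite translation of the descendent variables. Integrability is then inherited from \cite{OP}, and from \cite{Jo} in the case of roots. We do not reprove those results.

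Several ideas are borrowed. The organization of the localization formula by stable graphs is Givental's \cite{Gi2}. The relation between $\kappa$ classes and translations is taken from \cite{MZ,Te}. The polynomials $\sv_k$ of Section \ref{opform} are modeled on the shift operators of \cite{Se,BMO}, and Proposition \ref{tails} resembles calculations with stable quotients \cite{MOP}. Dubrovin \cite{Du} observed that the Gaussian model solves the hierarchy of $\PP^1$ with a different dilaton shift. Theorem \ref{gue} supplies moduli spaces for that solution.

\subsection{Stable sections}

\subsubsection{}

Let $2g-2+n>0$, let $\pi:\cC\to\M_{g,n}$ be the universal curve, and let $\wl=\omega_\pi(\sum D_i)$. For $L$ as in \eqref{L}, let
$$P=\PP(\cO\oplus L)\to\cC$$
be the fiberwise compactification of $L$. Inverting $L$ only exchanges the sections at $0$ and $\infty$, so we assume $k\ge0$. The torus $\C^*$ scales $L$ with weight $t$. The equivariant classes $\bz$ and $\bi$ of the two sections satisfy $\bz-\bi=t+c_1(L)$.

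A \emph{stable section} is a prestable $n$-pointed curve $C$ of genus $g$ with a stable map $\sigma:C\to P|_{C^{\st}}$ lifting the stabilization $C\to C^{\st}$. Its degree $d=\int_C\sigma^*\bi$ may be negative.

Consider the projection from stable maps to the fibers of $P\to\M_{g,n}$ to stable maps to the fibers of $\pi$. The moduli space $\M_{g,n}(P,d)$ of stable sections is the preimage of the identity maps, so it is a proper Deligne--Mumford stack. The cohomology of $\sigma^*T_{P/\cC}$ gives a perfect obstruction theory relative to the stack of prestable curves. The virtual dimension is
$$2g-2+n+2d+\deg L .$$
For $L=\cO$, we recover $\M_{g,n}(\PP^1,d)$ and its virtual class. We always extend $L$ over the boundary by formula \eqref{L}. Twists by components of singular fibers are not treated.

\subsubsection{}

An \emph{insertion} is a polynomial $T(z)$ whose coefficients are linear combinations of $\bz$ and $\bi$. Let $\psi_i$ be the cotangent line classes of $C$, and let $\st$ be the map to $\M_{g,n}$. Define
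$$\Omega^{(k)}_{g,n}(T_1,\dots,T_n)=\sum_dq^d\,\st_*\Big(\prod_i\ev_i^*T_i(\psi_i)\cap[\M_{g,n}(P,d)]^{vir}\Big)$$
in the Chow ring $A^*(\M_{g,n})$, with coefficients in $\KK=\Q(t)((q))$. We write $\langle T_1,\dots,T_n\rangle^{(k)}_g$ for the integral of this class, and $\tau_j(\gamma)$ for the insertion $z^j\gamma$.

We call $a_i$ the \emph{weight} of the $i$th marking. Weights are zero unless stated otherwise. At a marking of weight zero, the residue trivializes $L$. The insertion then has coefficients in the localized equivariant cohomology of $\PP^1$, where $1=(\bz-\bi)/t$.

\subsubsection{}

Let
$$T=\sum_{j\ge0}x_j\tau_j(\bz)+x_j^\star\tau_j(\bi)$$
be the general insertion of weight zero. For each $a\ne0$, let $T^a$ be the general insertion of weight $a$. The formal coefficients of the $T^a$ are called \emph{parameters}. With $\mathbf T=T+\sum_{a\ne0}T^a$, the potential is
\begin{equation}\label{pot}
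F^{(k)}=\frac{\langle T,T\rangle_0}{2u^2}+\sum_{2g-2+n>0}\frac{u^{2g-2}}{n!}\,\langle\mathbf T,\dots,\mathbf T\rangle^{(k)}_g .
\end{equation}
Brackets without a superscript are the ordinary invariants of $\PP^1$, summed over degrees. The first term is the natural one, since $\wl$ is trivial on a rational curve with two markings.

When the parameters vanish, $F^{(0)}$ differs from the potential $F$ of \cite{OP} only by terms of degree at most 1 in $T$. Such terms play no role in the Toda equations.

\subsection{The Toda equation}

Let $\partial=t^{-1}(\partial/\partial x_0-\partial/\partial x_0^\star)$ and $\Delta=e^{u\partial}-2+e^{-u\partial}$. Define times
\begin{equation}\label{times}
\mathsf t_n=\sum_jx_j\,[z^{j+1}]\,\frac{u^{n-1}z^n}{(1+tz)\cdots(n+tz)},\qquad n\ge1,
\end{equation}
and define $\mathsf t^\star_n$ in the same way from $x^\star$ and $-t$. They are normalized as the coefficients of the bosonic operators $\alpha_{\pm n}$.

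\begin{Theorem}\label{toda}
For every $k\ge0$, and identically in the parameters,
\begin{equation}\label{eqT}
\frac{\partial^2F^{(k)}}{\partial x_0\,\partial x_0^\star}=\frac q{u^2}\,\exp\big(\Delta F^{(k)}\big).
\end{equation}
The functions $(q/u^2)^{n^2/2}\,e^{nu\partial}\exp F^{(k)}$, $n\in\Z$, are $\tau$-functions of the 2--Toda hierarchy of \cite{UT} in the times $\mathsf t,\mathsf t^\star$.
\end{Theorem}

For $F$ in place of $F^{(k)}$, this is the result of \cite[Section 4]{OP}. The extension to roots of $L$ is Theorem \ref{roots} in Section \ref{hier}.

\subsection{Operator formalism}

\subsubsection{}

Define
\begin{equation}\label{Ik}
\sI_k(z)=\sum_{d\ge0}\frac{q^d}{\prod_{j=1}^d(\bi-jz)\,\prod_{j=1}^{d-k}(\bz-jz)} .
\end{equation}
For $d<k$, the reciprocal of the second product means $\prod_{j=0}^{k-d-1}(\bz+jz)$. Let $[\,\cdot\,]_+$ be the polynomial part of the expansion at $z=\infty$, and set
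$$\sfc_k=z-[z\,\sI_k(z)]_+ .$$
The first cases are $\sfc_0=0$, $\sfc_1=z-z\bz+q$, and $\sfc_2=z-z(t+z)\bz+q\bz$. Let $\phi_m:\M_{g,n+m}\to\M_{g,n}$ be the forgetful map.

\begin{Theorem}\label{trans}
Let $2g-2+n>0$. The series
\begin{equation}\label{ser}
\sum_{m\ge0}\frac{\eps^m}{m!}\,\phi_{m*}\Omega^{(0)}_{g,n+m}(T_1,\dots,T_n,\sfc_k,\dots,\sfc_k)
\end{equation}
is a rational function of $\eps$. Its denominator divides a power of
$$\mathsf D(\eps)=\prod_{\lambda(\lambda-t)=q}(1-\eps+\eps\lambda^k),$$
and its value at $\eps=1$ is $\Omega^{(k)}_{g,n}(T_1,\dots,T_n)$.
\end{Theorem}

\subsubsection{}

The operator formula of \cite[Section 3]{OP} reads
$$\exp F=\Big\langle e^{\sum x_j\sA_j}\,e^{\alpha_1}\Big(\frac q{u^2}\Big)^He^{\alpha_{-1}}\,e^{\sum x_j^\star\sA_j^\star}\Big\rangle ,$$
with operators defined there. Write $\sfc_k=\sum_j(c_j\bz+c_j^\star\bi)z^j$ and set the parameters to zero. Integration of Theorem \ref{trans} gives
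\begin{equation}\label{opf}
F^{(k)}=\log\Big\langle e^{\sum(x_j+\eps c_j)\sA_j}\,e^{\alpha_1}\Big(\frac q{u^2}\Big)^He^{\alpha_{-1}}\,e^{\sum(x_j^\star+\eps c_j^\star)\sA_j^\star}\Big\rangle\Big|_{\eps=1}
\end{equation}
for all terms with $2g-2+n>0$. Each coefficient on the right is summed to a rational function of $\eps$ before it is evaluated.

\subsection{The non-equivariant limit}

Set $t=0$, and let $\omega$ be the point class of $\PP^1$. Take $n$ labeled polygons with $m_1,\dots,m_n$ labeled sides. Let $\mathsf N_g(m_1,\dots,m_n)$ be the number of pairings of the sides which produce a connected oriented surface of genus $g$.

\begin{Theorem}\label{gue}
For $n\ge1$ and $2g-2+n>0$,
$$\big\langle\tau_{m_1-1}(\omega),\dots,\tau_{m_n-1}(\omega)\big\rangle_g^{(1)}=\frac{\mathsf N_g(m_1,\dots,m_n)}{m_1!\cdots m_n!}\,q^d,$$
where $d=2-2g-n+\frac12\sum m_i$ is the number of vertices of the surface.
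\end{Theorem}

For $k=2$, $n=0$, and $g\ge2$, the virtual dimension vanishes when $d=3-3g$. Let $N_g$ be the degree of that virtual class.

\begin{Theorem}\label{pain}
The series
$$R(s)=\frac{s^2}2-\frac1{8s}+\sum_{g\ge2}(3-3g)N_g\,s^{2-3g}$$
satisfies $R'''+6(R')^2-8sR'+4R=0$. This equation determines all $N_g$. In particular, $N_2=-3/128$ and $N_3=63/1024$.
\end{Theorem}

The equation is a form of Painlev\'e II. If $F_{TW}$ is the Tracy--Widom distribution of the Gaussian unitary ensemble \cite{TW}, the expansion of $\frac d{ds}\log F_{TW}(2^{1/3}s)$ as $s\to-\infty$ satisfies the same equation and begins with the same two terms. It therefore equals $R(s)$.

\subsection{Plan of the paper}

In Section \ref{loc}, localization expresses $\Omega^{(k)}$ as a graph sum in which $k$ enters only through $\kappa$ classes at the vertices. Theorem \ref{trans} is derived in Section \ref{opform}, and the Toda hierarchy in Section \ref{hier}. Theorems \ref{gue} and \ref{pain} are proved in Section \ref{noneq}. The summation over rational tails used in Section \ref{loc} is carried out in Section \ref{tailproof}.

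\section{Localization for stable sections}\label{loc}

\subsection{The $\kappa$ classes}

Let $\varpi=c_1(\wl)$ and $\kappa_j=\pi_*\varpi^{j+1}$, so $\kappa_0=2g-2+n$. For a power series $W(z)$ with $W(0)\ne0$, define
$$\sK(W)=W(0)^{-\kappa_0}\exp\Big(-\sum_{j\ge1}\kappa_j\,[z^j]\log\frac{W(z)}{W(0)}\Big).$$
Then $\sK(WW')=\sK(W)\sK(W')$.

The class $\varpi$ vanishes on the markings and on the nodes. After multiplication by $\varpi$, the relative Todd class may therefore be replaced by $\varpi/(e^\varpi-1)$. The Grothendieck--Riemann--Roch theorem gives
$$\mathrm{ch}(R\pi_*\wl^{j+1})-\mathrm{ch}(R\pi_*\wl^j)=\pi_*(\varpi e^{j\varpi}),\qquad j\in\Z.$$
Let $\Eu_w$ be the equivariant Euler class for the scaling action of weight $w$. We obtain
\begin{equation}\label{grr}
\frac1{\Eu_w(R\pi_*\wl^{j+1})}=\frac{\sK(w+jz)}{\Eu_w(R\pi_*\wl^j)} .
\end{equation}

\subsection{Rational tails}

\subsubsection{}

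Let $\Lambda$ be a commutative $\Q$-algebra, and let $E=\sum E_jz^j\in q\Lambda[[z,q]]$. Define
$$\LL f_1,\dots,f_n\RR=\sum_{m\ge3-n}\frac1{m!}\int_{\M_{0,n+m}}\prod_{i=1}^nf_i(\psi_i)\prod_{j=1}^mE(\psi_{n+j}).$$
Let $\mu\in q\Lambda[[q]]$ solve $\mu=\sum E_j\mu^j/j!$. The genus 0 two-point function of a point is \cite{DW}
\begin{equation}\label{dw}
\LL z^i,z^j\RR=\frac{\mu^{i+j+1}}{i!\,j!\,(i+j+1)} .
\end{equation}
Let $\{\,\cdot\,\}$ remove the negative powers of $z$ from an element of $\Lambda((z))[[q]]$. Summing \eqref{dw} over $j$, we find
\begin{equation}\label{two}
f(z)-\LL f,\tfrac1{z+\psi}\RR=e^{-\mu/z}\{e^{\mu/z}f(z)\}.
\end{equation}

Set $J_E(z)=z-E(z)+\LL\frac1{z+\psi}\RR$. The left side of \eqref{two} is minus the derivative of $J_E$ with respect to $E$ in the direction $f$. By the dilaton equation, it equals $J_E$ when $f=z-E$. Hence $e^{\mu/z}J_E$ is a power series in $z$, and its constant term vanishes by the definition of $\mu$. It follows that
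$$\Phi_E(z)=-z\log\frac{J_E(z)}z$$
lies in $q\Lambda[[z,q]]$ and satisfies $\Phi_E(0)=\mu$.

\subsubsection{}

Now take $\Lambda=A^*(\cC)\otimes\Q(t)$. Let $\pr_j:\M_{g,n+m}\to\M_{g,n+1}=\cC$ forget all additional points except the $j$th. For series $f_i(z)$ with coefficients in $A^*(\M_{g,n})\otimes\Q(t)[[q]]$, define
$$Z(E)=\sum_{m\ge0}\frac1{m!}\,\phi_{m*}\Big(\prod_{i=1}^nf_i(\psi_i)\prod_{j=1}^m(\pr_j^*E)(\psi_{n+j})\Big).$$
The following formula is proved in Section \ref{tailproof}.

\begin{Proposition}\label{tails}
Let $\theta=\Phi_E(\varpi)$, and let $\theta_i$ be the restriction of $\theta$ to $D_i\cong\M_{g,n}$. Then
$$Z(E)=\exp(\pi_*\theta)\prod_{i=1}^n\{e^{\theta_i/z}f_i(z)\}\Big|_{z=\psi_i}.$$
\end{Proposition}

\subsection{Localization: fixed loci}\label{fixed}

\subsubsection{}

A $\C^*$-fixed stable section sends every component of $C^{\st}$ into one of the two fixed sections of $P$. Call a connected component of the preimage of the fixed sections a \emph{vertex} if it contains a component of $C^{\st}$. Each vertex has a color $p\in\{0,\infty\}$. We set $t_0=t$ and $t_\infty=-t$.

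The rest of $C$ consists of trees of rational curves, each mapping to one fiber of $P\to\cC$. There are three kinds:
\begin{enumerate}
\item[$\bullet$] \emph{tails}, with one attaching node and no marking,
\item[$\bullet$] \emph{legs}, with one attaching node and one marking,
\item[$\bullet$] \emph{bridges}, with two attaching nodes and no marking.
\end{enumerate}
A marking on a vertex counts as a leg of degree zero. The vertices, legs, and bridges form a stable graph of type $(g,n)$. A vertex $v$ of this graph carrying $m$ tails varies in $\M_{g(v),n(v)+m}$. On it, $L$ is pulled back from the bundle of the form \eqref{L} over $\M_{g(v),n(v)}$, with weight zero at the ends of the bridges.

\subsubsection{}

We apply the virtual localization formula \cite{GP}. As for $\PP^1$, the normalization sequence splits the contribution of a fixed locus into factors for the vertices and the trees. A vertex contributes
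\begin{equation}\label{vert}
\frac1{\Eu_t(R\pi_*L)}\quad\text{if }p=0,\qquad\frac{q^{-\deg L}}{\Eu_{-t}(R\pi_*L^{-1})}\quad\text{if }p=\infty.
\end{equation}
These classes are pulled back from $\M_{g(v),n(v)}$.

We include the terms of the attaching nodes in the factor of each tree. That factor is then a power series in the cotangent lines of the vertices at those nodes. A tree over a point $x\in\cC$ maps to $\PP(\cO\oplus L_x)$. Its factor is thus the one for $\PP^1$, with $t$ replaced by $t+c_1(L_x)$. The class $c_1(L_x)$ is zero for a bridge. For the $i$th leg it is $-a_i\psi_i$, pulled back from $\M_{g(v),n(v)}$. For the $j$th tail it is $\pr_j^*c_1(L)$.

\subsubsection{}

Let $E(z;t_p)$ be the sum of the factors of all tails at a vertex of color $p$ in the ordinary theory of $\PP^1$. Write $\Phi(z;t_p)$ and $\mu_p$ for the associated series $\Phi_E$ and $\mu$. Let $f_{\gamma,p}(z)$ be the sum of the factors of all legs with a primary insertion $\gamma$.

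These series are controlled by the genus 0 operator
$$\cS\gamma=\gamma+\sum_{d>0}q^d\,\ev_{2*}\Big(\frac{\ev_1^*\gamma}{-z-\psi_2}\cap[\M_{0,2}(\PP^1,d)]\Big),$$
whose coefficients in $q$ are rational in $z$. We have \cite{Gi1}
\begin{equation}\label{qde}
\cS1=\sI_0,\qquad(\bz-zq\partial_q)\circ\cS=\cS\circ(\bz\star{}-zq\partial_q),
\end{equation}
where $\star$ is the small equivariant quantum product.

Compute $\cS$ by localization and expand at $z=0$. The last marking lies either at the end of a non-contracted component or on a contracted subcurve. The two cases give the two terms on the left of \eqref{two}, with $f=f_{\gamma,p}$. The same calculation on $\M_{0,1}(\PP^1,d)$, together with the string equation, gives $z\,\cS1|_p=J_E$. Therefore
\begin{equation}\label{SJ}
\{e^{\mu_p/z}f_{\gamma,p}\}=e^{\mu_p/z}\,\cS\gamma|_p,\qquad\Phi(z;w)=-z\log I(z;w),
\end{equation}
where
$$I(z;w)=\sum_{d\ge0}\frac{q^d}{d!\,(-z)^d\prod_{j=1}^d(w-jz)} .$$

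\subsection{Localization: the graph sum}

\subsubsection{}

Fix a finite set of colors. For each color $p$, fix classes $h_p\in A^*(\M_{g,n})$ compatible with pull-back by forgetful maps. Fix also series $B_{pp'}(z,z')=B_{p'p}(z',z)$. Given tuples of power series $W=(W_p)$ and $\ell_i=(\ell_{i,p})$, with $W_p(0)\ne0$, define
$$\cG_{g,n}[W](\ell_1,\dots,\ell_n)=\sum_\Gamma\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}\Big(\prod_{\text{vertices}}h_p\,\sK(W_p)\prod_{\text{edges}}B_{pp'}(\psi,\psi')\prod_{i=1}^n\ell_{i,p}(\psi_i)\Big).$$
The sum is over stable graphs with colored vertices, and $\xi_\Gamma$ is the gluing map. In each factor, $p$ and $p'$ are the colors of the incident vertices.

An \emph{ancestor} insertion $\gamma(z)$ is defined like an insertion, but with $z$ replaced by the class $\psi_i$ of $\M_{g,n}$.

\begin{Proposition}\label{graph}
There are data $h$, $B$ for the colors $\{0,\infty\}$ and linear maps $T\mapsto\ell^a(T)$, all independent of $k$, such that for markings of any weights $a_i$,
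$$\Omega^{(k)}_{g,n}(T_1,\dots,T_n)=\cG_{g,n}[W^{(k)}]\big(\ell^{a_1}(T_1),\dots,\ell^{a_n}(T_n)\big).$$
Here
$$W_p^{(k)}=e^{\mu_p/z}\,\sI_k(z)|_p$$
is a power series in $z$ with nonzero constant term. Moreover:
\begin{enumerate}
\item[(i)] $\ell^0(T)_p\equiv T|_p$ modulo $q$;
\item[(ii)] an ancestor insertion $\gamma(z)$ of weight zero has leg term $e^{\mu_p/z}\,\cS\gamma(z)|_p$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Consider a vertex of color $0$. We sum over its tails by Proposition \ref{tails}, with $E=E(z;t+c_1(L))$. The $D_i$ are disjoint and $\varpi D_i=0$, so
$$\theta=\Phi(\varpi;t+k\varpi)+\sum_i\big(\Phi(0;t+a_iD_i)-\mu_0\big),\qquad\theta_i=\Phi(0;t-a_i\psi_i).$$
By \eqref{SJ}, the first term of $\theta$ contributes
$$\exp\pi_*\Phi(\varpi;t+k\varpi)=\sK\big(e^{\mu_0/z}I(z;t+kz)\big).$$
The argument of $\sK$ is an invertible power series, because $\Phi(z;t+kz)-\mu_0$ is divisible by $qz$.

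The term of $\theta$ supported on $D_i$ pushes forward to a series in $\psi_i$. The complexes $R\pi_*L$ and $R\pi_*\wl^k$ differ in $K$-theory by line bundles $\cO(jD_i)|_{D_i}$, whose Euler classes are again series in $\psi_i$. None of these series depends on $k$, and we absorb them in the leg terms. The operators $f\mapsto\{e^{\theta_i/z}f\}$ are also independent of $k$. We absorb them in the leg and edge terms.

By \eqref{vert} and \eqref{grr}, what remains at the vertex is $h_0\,\sK(W_0^{(k)})$, where $h_p=1/\Eu_{t_p}(R\pi_*\cO)$ and
$$W_0^{(k)}=e^{\mu_0/z}\,I(z;t+kz)\prod_{j=0}^{k-1}(t+jz).$$
At a vertex of color $\infty$, we have $q^{-\deg L}=\sK(q^k)\prod q^{-a_i}$. The same argument gives
$$W_\infty^{(k)}=e^{\mu_\infty/z}\,I(z;-t-kz)\;q^k\prod_{j=1}^k(-t-jz)^{-1}.$$
The pair $(\bz,\bi)$ restricts to $(t,0)$ at $0$ and to $(0,-t)$ at $\infty$. Comparison with \eqref{Ik} identifies both series with $e^{\mu_p/z}\sI_k|_p$.

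Modulo $q$, only legs of degree zero remain and $\mu_p=0$. This proves (i). Part (ii) follows from the first formula of \eqref{SJ}, since $\psi_i$ pulls back under $\xi_\Gamma$ to the class $\psi_i$ of the vertex.
\end{proof}

\section{Operator formula for stable sections}\label{opform}

\subsection{Translation of graph sums}

\begin{Lemma}\label{shift}
For $2g-2+n>0$ and any tuple of power series $b=(b_p)$,
$$\sum_{m\ge0}\frac{\eps^m}{m!}\,\phi_{m*}\cG_{g,n+m}[W](\ell_1,\dots,\ell_n,zb,\dots,zb)=\cG_{g,n}[W-\eps b](\ell_1,\dots,\ell_n).$$
The right side is rational in $\eps$, with denominator dividing a power of $\prod_p(W_p(0)-\eps b_p(0))$.
\end{Lemma}

\begin{proof}
Consider $m=1$. The last leg carries a factor $\psi_{n+1}$, so graphs in which it lies on a vertex of type $(0,3)$ contribute zero. Every other graph is obtained by adding a leg to a vertex of a stable graph of type $(g,n)$. At that vertex,
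$$\psi_{n+1}\psi_i=\psi_{n+1}\,\phi_1^*\psi_i,\qquad\sK(W_p)=\frac{\phi_1^*\sK(W_p)}{W_p(\psi_{n+1})},$$
the latter because $\kappa_j=\phi_1^*\kappa_j+\psi_{n+1}^j$. The push-forward therefore replaces $\sK(W_p)$ by
$$\sK(W_p)\sum_{j\ge0}\kappa_j\,[z^j]\frac{b_p}{W_p}=\frac d{d\eps}\,\sK(W_p-\eps b_p)\Big|_{\eps=0}.$$
Summing over the vertices gives the derivative of $\cG_{g,n}$ in the direction $-b$. Since $W$, $n$, and the $\ell_i$ are arbitrary, we may iterate, and Taylor's formula gives the identity. Rationality follows from the definition of $\sK$, as only classes of degree at most $3g-3+n$ occur.
\end{proof}

In the unstable range we will use the following vanishing. If $n\le2$ and $n+m\ge3$, then
\begin{equation}\label{van}
\cG_{0,n+m}[W](\ell_1,\dots,\ell_n,zb,\dots,zb)=0.
\end{equation}
Indeed, the class is divisible by $m$ cotangent line classes, and $m>\dim\M_{0,n+m}$.

\subsection{Proof of Theorem \ref{trans}}

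\subsubsection{}

Directly from \eqref{Ik},
\begin{equation}\label{rec}
\sI_{k+1}=(\bz+kz-zq\partial_q)\,\sI_k,\qquad(\bi-zq\partial_q)\,\sI_1=q\,\sI_0 .
\end{equation}
Define polynomials in $z$ by
$$\sv_0=1,\qquad\sv_{k+1}=(\bz\star{}+kz-zq\partial_q)\,\sv_k .$$
By \eqref{qde} and \eqref{rec}, we have $\cS\sv_k=\sI_k$.

By the comparison of Kontsevich and Manin \cite{KM}, an insertion $T$ in $\Omega^{(0)}$ may be replaced by the ancestor insertion $[\cS^{-1}T]_+$. We have $\sfc_k=[z\,\cS(1-\sv_k)]_+$, and $\cS^{-1}=1+O(1/z)$ at $z=\infty$. Hence
$$[\cS^{-1}\sfc_k]_+=z(1-\sv_k).$$
By Proposition \ref{graph}(ii), the corresponding leg term is $zb$, with $b=W^{(0)}-W^{(k)}$. Lemma \ref{shift} now shows that \eqref{ser} equals
$$\cG_{g,n}\big[(1-\eps)W^{(0)}+\eps W^{(k)}\big]\big(\ell^0(T_1),\dots,\ell^0(T_n)\big).$$
This is rational in $\eps$. By Proposition \ref{graph}, its value at $\eps=1$ is $\Omega^{(k)}_{g,n}(T_1,\dots,T_n)$.

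\subsubsection{}

It remains to find the denominator. Let $\lambda_p=\bz|_p+q\partial_q\mu_p$. Restrict \eqref{rec} to $p$, multiply by $e^{\mu_p/z}$, and set $z=0$. We obtain
$$W_p^{(k)}(0)=\lambda_p^k\,W_p^{(0)}(0),\qquad(\lambda_p-t)\lambda_p=q.$$
Modulo $q$ we have $\lambda_0=t$ and $\lambda_\infty=0$, so both roots of the quadratic occur. The denominator in Lemma \ref{shift} is thus a constant multiple of a power of $\mathsf D(\eps)$. \qed

\section{The 2--Toda hierarchy}\label{hier}

\subsection{Proof of Theorem \ref{toda}}\label{transfer}

\subsubsection{}

We first rewrite the hierarchy for $F$ as a set of algebraic relations. By \eqref{times}, the derivative in each Toda time is a finite combination of derivatives in $x$ or $x^\star$, with coefficients in $\Q[t,u^{\pm1}]$. Each bilinear equation relates Hirota derivatives of $\tau_n\cdot\tau_{n'}$ and of $\tau_{n+1}\cdot\tau_{n'-1}$. After division by $\tau_n\tau_{n'}$, it is a polynomial relation among
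\begin{enumerate}
\item[$\bullet$] shifted derivatives of $F$ of order at least 2,
\item[$\bullet$] differences of shifted first derivatives of $F$,
\item[$\bullet$] the exponential of a second difference of $F$.
\end{enumerate}
The second difference is regular at $u=0$, and it has no constant term since $\langle1,1\rangle_0=0$. Hence each coefficient of the equation in $u,x,x^\star$ is a polynomial relation among finitely many invariants with at least two insertions. The same applies to \eqref{eqT}. We must prove these relations for $F^{(k)}$.

\subsubsection{}

Fix one relation, and work modulo a fixed power of the ideal of the parameters. Only finitely many types $(g,n)$ are then involved. Choose $M$ larger than all the corresponding dimensions $3g-3+n$. The graph sums in question depend on $W$ and on the leg terms only modulo $z^M$.

By Proposition \ref{graph}(i), the map $\ell^0$ is surjective over $\KK$ modulo any power of $z$. We can therefore choose insertions $c$ and $T'$ of weight zero, with $T'$ linear in the parameters, such that $\ell^0(c)=zb$ and
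$$b\equiv W^{(0)}-W^{(k)},\qquad\ell^0(T')\equiv\sum_{a\ne0}\ell^a(T^a)\pmod{z^M}.$$

The Toda equations have constant coefficients. By \cite{OP}, they hold for
$$F(T+T'+\eps c)$$
as a function of $T$, where $\eps$ is a formal variable. Consider the terms of this series of degree at least 2 in $T$. By \eqref{van}, the term of type $(0,2)$ is $\langle T,T\rangle_0/2u^2$ for all $\eps$. By Lemma \ref{shift}, the other terms are integrals of $\cG[W^{(0)}-\eps b]$.

All these coefficients are rational in $\eps$ and regular at $\eps=1$. By Proposition \ref{graph}, those occurring in our relation take at $\eps=1$ the values they have in $F^{(k)}$. A polynomial relation among the Taylor series of rational functions holds for the functions themselves. Setting $\eps=1$ proves the relation for $F^{(k)}$. \qed

\subsection{Roots of $L$}

\subsubsection{}

Let $r\ge1$. Let $\cL$ be the universal line bundle on the gerbe of $r$th roots of $L$, and let $P_r=\PP(\cO\oplus\cL)$. Equivalently, $P_r$ is the $r$th root stack of $P$ along both fixed sections. The fiber of $P_r\to\cC$ is the orbifold $X_r=[\PP^1/\mu_r]$.

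Stable sections of $P_r$ are defined as before, using twisted stable maps and the conventions of orbifold Gromov--Witten theory \cite{AGV}. The degree is that of the induced section of $P$, and the classes $\psi_i$ are those of the coarse curve. Insertions are spanned by the $2r$ fixed points of the inertia stack of the fiber. Define $F^{(k,r)}$ by \eqref{pot}, with the two-point term of $X_r$. The case $k=1$ concerns meromorphic sections of $r$-spin structures.

For $k=0$ and vanishing parameters, we obtain the equivariant potential of $X_r$, up to terms of degree at most 1. Johnson \cite{Jo} proved that the translates $e^{nu\partial}\exp F^{(0,r)}$, multiplied by constants depending on $n$, are $\tau$-functions of the 2--Toda hierarchy after a triangular linear change of variables. Here $\partial$ inserts $\tau_0(1)$.

\begin{Theorem}\label{roots}
For all $k\ge0$ and $r\ge1$, and identically in the parameters, the functions $e^{nu\partial}\exp F^{(k,r)}$ give $\tau$-functions of the 2--Toda hierarchy, with the same constants and the same change of variables as for $X_r$.
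\end{Theorem}

\subsubsection{}

\begin{proof}
The argument of Section \ref{transfer} needs only two facts. The classes must be graph sums in which $W$ alone depends on $k$, and $\ell^0$ must be surjective modulo powers of $z$. We verify both, after a finite extension of $\KK$.

The fixed loci decompose as in Section \ref{fixed}. A tree maps to a single fiber $X_r$, so its factor is that of the theory of $X_r$ with $t$ replaced by $t+c_1(L_x)$. In particular, legs and bridges do not depend on $k$.

On a tail, $\cL$ is torsion. Its degree is zero on every component, which forces its monodromy to be trivial at each node, starting from the leaves. Tails are therefore attached at untwisted points. The moduli space of a vertex with $m$ tails maps with degree one to the fiber product of $\M_{g,n+m}$ and the space of roots over $\M_{g,n}$, and $R\pi_*\cL$ is pulled back from the latter. Hence Proposition \ref{tails} applies. As in Proposition \ref{graph}, the tails give a factor $\sK(\,\cdot\,)$ and modify legs and edges independently of $k$.

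At a vertex over $0$, it remains to push $1/\Eu_{t/r}(R\pi_*\cL)$ forward to $\M_{g,n}$. By Chiodo's formula \cite{Ch}, in the form of \cite[Corollary 4]{JPPZ}, the result is a sum over stable graphs with residues modulo $r$ on the half-edges. The leg and edge factors do not depend on $k$, and the leg factors are invertible series in $\psi$. A vertex of genus $g$ contributes
$$r^{2g-1}\Big(\frac tr\Big)^{g-1-k\kappa_0/r}\exp\Big(\sum_{j\ge1}\Big(-\frac rt\Big)^j\frac{B_{j+1}(k/r)}{j(j+1)}\,\kappa_j\Big)$$
if the sum $w$ of its residues is $k\kappa_0$ modulo $r$, and zero otherwise. Here the $B_j$ are the Bernoulli polynomials. Over $\infty$, the signs of $k$ and $t$ are reversed.

Write the congruence condition as $\frac1r\sum_{\zeta^r=1}\zeta^{w-k\kappa_0}$, and use the $2r$ colors $(p,\zeta)$. The factor $\zeta^w$ is distributed over the half-edges, while $\zeta^{-k\kappa_0}=\sK(\zeta^k)$. Each vertex term now has the form $(rt_p)^{g-1}\sK(W_{p,\zeta})$. The edge term is the sum of the bridge factor and Chiodo's edge factor. This is a graph sum of the required kind.

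Modulo $q$, the insertion of $z^j$ times the fixed point of residue $w$ over $p$ has leg term $\zeta^wz^j$ at the color $(p,\zeta)$, up to an invertible series independent of $\zeta$. It has leg term zero at the other colors. Since the matrix $(\zeta^w)$ is invertible, $\ell^0$ is surjective.
\end{proof}

\section{The non-equivariant limit}\label{noneq}

\subsection{Loop equations}

\subsubsection{}

Let $k\ge1$, and set the parameters to zero. Take insertions with coefficients in $H^*_{\C^*}(\PP^1)$. The coefficients of \eqref{ser} and of $\mathsf D(\eps)$ are then polynomial in $t$, and $\mathsf D(1)=(-q)^k$. Theorem \ref{trans} therefore remains valid at $t=0$, which we now assume. From \eqref{Ik},
$$\sfc_k=z+q\,\delta_{k,1}-\omega\sum_{0\le2d\le k}(-q)^d\,\frac{(k-d-1)!}{d!}\,z^{k-2d}.$$
We use the coordinates
$$T=\sum_{j\ge0}\nu_j\,\tau_j(1)+\sum_{j\ge1}j!\,y_j\,\tau_{j-1}(\omega).$$
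Translation by $\sfc_k$ adds $q\delta_{k,1}$ to $\nu_0$, adds $1$ to $\nu_1$, and subtracts $V_j$ from $y_j$. Here $V(\xi)=\sum_{j\ge1}V_j\xi^j$ is the polynomial with
$$V'(\xi)=\sum_{0\le2d\le k}\frac{(-q)^d(k-d-1)!}{d!\,(k-2d)!}\,\xi^{k-2d},\qquad V'\Big(w+\frac qw\Big)=\frac{w^k+(q/w)^k}k .$$

\subsubsection{}

Let $\partial_j=\partial/\partial y_j$ for $j\ge1$, and let $\partial_0$ be multiplication by $\nu_0/u^2$. The Virasoro constraints for $\PP^1$ \cite{OP3} state that $\exp F$ is annihilated by operators
$$\sum_{j\ge1}jy_j\,\partial_{j+m}+u^2\sum_{\substack{i+j=m\\ i,j\ge0}}\partial_i\partial_j+\cdots,\qquad m\ge-1.$$
The omitted terms are of first order, and each has one of $\nu_1-1,\nu_2,\nu_3,\dots$ as a factor. We view the constraints as relations among the derivatives of $F$.

By \eqref{van}, the genus 0 linear term of $F(T+\eps\sfc_k)$ is $u^{-2}(\langle T\rangle_0+\eps\langle T,\sfc_k\rangle_0)$. Add its value at $\eps=1$ to $F^{(k)}$, set $\nu_j=0$ for $j\ge1$, and call the result $\sF=\sum u^{2g-2}\sF_g$. Apply the constraints at $T+\eps\sfc_k$ and evaluate at $\eps=1$ by Theorem \ref{trans}. The omitted terms vanish, and we obtain the following result.

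\begin{Proposition}\label{loop}
With $\partial_0=(\nu_0+q\delta_{k,1})/u^2$, we have
$$\Big(\sum_{j\ge1}j(y_j-V_j)\,\partial_{j+m}+u^2\sum_{i+j=m}\partial_i\partial_j\Big)\exp\sF=0,\qquad m\ge-1.$$
\end{Proposition}

These are the loop equations of the integral of $\exp\frac1u\mathrm{tr}\,(\sum y_jM^j-V(M))$ over Hermitian matrices $M$ of size $(\nu_0+q\delta_{k,1})/u$.

\subsection{Proof of Theorem \ref{gue}}

\subsubsection{}

For $k=1$ we have $V=\xi^2/2$. Set $\nu_0=0$. The $m$th loop equation expresses $\partial_{m+2}\sF$ through other derivatives. By induction on $\sum m_i$, the equations determine the coefficient of every monomial $y_{m_1}\cdots y_{m_n}$ with $n\ge1$.

The logarithm of the Gaussian integral of size $q/u$ satisfies the same equations. By Wick's formula, its derivative $\partial_{m_1}\cdots\partial_{m_n}$ at $y=0$ is
$$\sum_gu^{2g-2}\,q^d\,\mathsf N_g(m_1,\dots,m_n).$$
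Since $\partial_m$ inserts $m!\,\tau_{m-1}(\omega)$, the Theorem follows. \qed

\subsubsection{}

The insertions $\tau_0(1)$ provide a check. For $k=1$, the only stable sections of degree $2-2g-n$ are the sections at infinity. Their obstruction bundle $R^1\pi_*\wl^{-1}$ is the logarithmic tangent bundle of $\M_{g,n}$, so
$$\langle\tau_0(1)^n\rangle_g^{(1)}=\chi(M_{g,n})\,q^{2-2g-n}.$$
At $y=0$, the first loop equation gives $u^2\partial_1^2\sF=q+\nu_0$. The Toda equation becomes $\Delta\sF=\log(1+\nu_0/q)$, which is the formula of Harer and Zagier \cite{HZ}.

\subsection{Proof of Theorem \ref{pain}}

\subsubsection{}

We combine the loop equations with the KP equation, following the method of \cite{AvM}. For $k=2$ we have $V=\xi^3/6-q\xi$. Let $s=q+y_1$. At $\nu_0=y_3=y_4=\dots=0$, the first two loop equations are
\begin{equation}\label{l2}
\partial_2\sF=4y_2\,\partial_1\sF,\qquad\partial_3\sF=2s\,\partial_1\sF+4y_2\,\partial_2\sF .
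\end{equation}
At $t=0$, the times \eqref{times} are $\mathsf t_n=u^{n-1}y_n$. By Theorem \ref{toda}, $\sF$ satisfies the KP equation
$$u^2\big(\partial_1^4\sF+6(\partial_1^2\sF)^2\big)+3\,\partial_2^2\sF-4\,\partial_1\partial_3\sF=0.$$
Let $R=\sum u^{2g-2}R_g$ be the restriction of $\partial_1\sF$ to the $y_1$-axis. On that axis, \eqref{l2} gives $\partial_2^2\sF=4R$ and $\partial_1\partial_3\sF=2(sR)'$. Hence
\begin{equation}\label{ode}
u^2\big(R'''+6(R')^2\big)-8sR'+4R=0.
\end{equation}

\subsubsection{}

The dilaton equation of $\PP^1$, continued to $\eps=1$, reads on the $y_1$-axis
$$\big(s\,\partial_1-\tfrac16\partial_3\big)\sF_g=(2-2g)\,\sF_g-\tfrac1{12}\delta_{g,1}.$$
For $g=0$ it holds up to an additive constant. By \eqref{l2}, the left side is $\frac23sR_g$.

For $g=0$ we get $sR_0'=2R_0$. Since $R_0'=\langle\omega,\omega\rangle_0=q$ at $s=q$, we have $R_0=s^2/2$. For $g=1$ we get $R_1=-1/(8s)$. For $g\ge2$, $\sF_g$ is a multiple of $s^{3-3g}$, and evaluation at $s=q$ gives $\sF_g=N_gs^{3-3g}$. Equation \eqref{ode} at $u=1$ is now the stated equation.

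In its coefficient of $s^{2-3g}$, the number $(3-3g)N_g$ occurs with the factor $4(3-3g)$, and all other terms have lower genus. The equation thus determines every $N_g$. The first steps give
$$R=\frac{s^2}2-\frac1{8s}+\frac9{128\,s^4}-\frac{189}{512\,s^7}+\cdots,$$
and the values of $N_2$ and $N_3$ follow. \qed

\subsubsection{}

The coefficient $-1/8$ can be checked directly. Let $k=2$, $g=n=1$, and $d=-1$. A section whose marking maps to $0$ is the section at infinity with one fiber attached over the marked point. Such sections are parametrized by $\M_{1,1}$, with obstruction bundle $R^1\pi_*\wl^{-2}(D_1)$. This is the dual of the third power of the Hodge bundle, so its degree is $-3/24$.

\section{Summation over rational tails}\label{tailproof}

We now prove Proposition \ref{tails}.

\subsection{Series independent of $z$}\label{const}

Suppose $E$ does not depend on $z$. Then $\mu=E$ and $J_E=ze^{-E/z}$, so $\theta=E$.

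Let $\rho:\M_{g,n+m}\to\M_{g,n+m-1}$ forget the last point. Let $\delta_1,\dots,\delta_n$ be the disjoint sections of $\rho$ given by the first $n$ markings. With $\nabla f=\{f/z\}$, the comparison of cotangent lines gives
$$f_i(\psi_i)=\rho^*f_i(\psi_i)+\delta_i\cdot\rho^*(\nabla f_i)(\psi_i).$$
The classes $\pr_j^*\theta$ with $j<m$ are pulled back by $\rho$. The class $\pr_m^*\theta$ restricts to $\theta_i$ on $\delta_i$. Finally, $\rho_*\pr_m^*\theta=\phi_{m-1}^*\pi_*\theta$, because
$$\M_{g,n+m}\to\M_{g,n+m-1}\times_{\M_{g,n}}\cC$$
is birational. Forgetting one point therefore acts on $f_1\otimes\dots\otimes f_n$ by the operator
$$\pi_*\theta+\sum_i\theta_i\nabla_i .$$
The sum over $m$ is the exponential of this operator. Since $e^{\theta_i\nabla}f=\{e^{\theta_i/z}f\}$, the Proposition holds in this case.

\subsection{Variation of $E$}

\subsubsection{}

The derivative of $Z(E)$ in a direction $\dot E$ is obtained by adding one more point, labeled $0$, with the class $(\pr_0^*\dot E)(\psi_0)$. Denote the result by $Z'(\dot E)$. We claim that
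\begin{equation}\label{var}
Z'(\dot E)=Z'\Big(\{e^{\mu/z}\dot E\}\big|_{z=\varpi}\Big).
\end{equation}

The comparison of cotangent lines under $\pr_0$ reads
$$\psi_0=\pr_0^*\varpi+\sum_S\delta_S .$$
Here $S$ runs over the nonempty sets of other additional points, and $\delta_S$ is the divisor where exactly the points $\{0\}\cup S$ lie on a rational tail. On $\delta_S$ we have $\pr_j=\pr_0$ for all $j\in S$, and this map depends only on the genus $g$ factor. The coefficients of $E$ therefore behave as constants in the integral over the genus 0 factor.

After that integration, the attaching node takes the place of the point $0$. Summing over $S$ by \eqref{dw}, we obtain for any $\alpha\in\Lambda[[q]]$
$$Z'(\alpha z^{i+1})=Z'(\alpha\varpi z^i)+Z'\Big(\alpha\,\frac{\mu^{i+1}}{(i+1)!}\Big).$$
Since $\{e^{\mu/z}z^{i+1}\}=z\{e^{\mu/z}z^i\}+\mu^{i+1}/(i+1)!$, equation \eqref{var} follows by induction on $i$.

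\subsubsection{}

By \eqref{two}, the derivative $\dot\Phi$ of $\Phi_E$ in the direction $\dot E$ satisfies
$$\{e^{\mu/z}\dot E\}=\frac{e^{\mu/z}J_E(z)}z\;\dot\Phi(z),$$
and the first factor on the right is a power series in $z$. By \eqref{var}, $Z(E)$ is therefore constant along every path on which $\Phi_E(\varpi)$ is constant.

\subsection{Conclusion of the proof of Proposition \ref{tails}}

Given $E$, we look for a path
$$E^s(z)=sE(z)+\eta_s,\qquad\eta_s\in q\,\Lambda[s][[q]],$$
with $\Phi_{E^s}(\varpi)=\theta$. The series $\Phi_E(z)$ equals $E(z)$ plus terms at least quadratic in the coefficients of $E$, and these coefficients are divisible by $q$. The condition thus determines $\eta_s$ uniquely, order by order in $q$.

By uniqueness, $\eta_1=0$ and $\eta_0=\theta$. Hence $Z(E)=Z(\theta)$, and $Z(\theta)$ was computed in Section \ref{const}. \qed

\end{document}
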